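\documentclass[a4paper,10pt,leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\SP}{\mathrm{Spec}\,}
\newcommand{\ori}{\mathbin{\stackrel{\leftarrow}{\times}}}
\newcommand{\iso}{\stackrel{\sim}{\to}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
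\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\centerline{\textbf{A criterion for the K\"unneth formula for nearby cycles}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract.} {\small Illusie proved that nearby cycles over general bases commute with external tensor products when both factors are $\Psi$-good. We drop this hypothesis, and give a necessary and sufficient condition for the K\"unneth map to be an isomorphism, over any noetherian base. The condition can hold with neither factor $\Psi$-good. Over a field, it holds if and only if both factors are $\Psi$-good or one of them is supported on finitely many closed fibers. A key step is to show that, locally and off the closed point of the base, the locus where nearby cycles fail to commute with base change is exactly the locus where their stalks are infinite-dimensional. The proofs use Kummer theory on Riemann-Zariski spaces.}

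\medskip
\centerline{\textbf{Contents}}

0. Introduction

1. Review and complements on $\Psi$-goodness

2. Interlude: supports on the Riemann-Zariski space

3. The bad locus

4. The criterion for external products

5. Applications

\setcounter{section}{-1}
\section{Introduction}

Let $S$ be a noetherian scheme and $\Lambda$ a field of characteristic $\ell>0$, with $\ell$ invertible on $S$. For $i=1,2$, consider a morphism $f_i : X_i \to Y_i$ between $S$-schemes of finite type and a complex $K_i \in D^b_c(X_i,\Lambda)$. Write $f : X \to Y$ for $f_1\times_S f_2$. On Deligne's vanishing topos $X \ori_Y Y$ one has the K\"unneth map
$$
c : R\Psi_{f_1}K_1 \boxtimes R\Psi_{f_2}K_2 \to R\Psi_f(K_1\boxtimes K_2). \leqno (0.1)
$$
When $Y_1=Y_2=S$ is a henselian trait, $c$ is an isomorphism by a theorem of Gabber (\cite{Illusie94}, 4.7); for valuation rings with algebraically closed fraction field, see (\cite{HS}, \S 4). In higher dimension $c$ need not be an isomorphism (\cite{Illusie17}, 2.2). Illusie (\cite{Illusie17}, 2.3) showed that it is one if both pairs $(f_i,K_i)$ are \textit{$\Psi$-good}, that is, if $R\Psi_{f_i}K_i$ commutes with every base change, and he derived Thom-Sebastiani formulas from this. Zheng (\cite{Illusie17}, A.3) gave a second proof, free of finiteness assumptions. He also observed that, when $Y_1=Y_2=S$, one of the two factors need only commute with locally quasi-finite base change. The notion of $\Psi$-goodness has since been used in the study of duality \cite{LZ} and of perversity \cite{Kountouridis}. As far as we know, only sufficient conditions for (0.1) to be an isomorphism have been available.

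Here we determine exactly when it is one. Call \textit{test point} a closed point $x=(x_1,x_2)$ of a geometric fiber of $X\to S$. Let $\cY$, $\cY_i$ be the strict localizations of $Y$, $Y_i$ at the images $y$, $y_i$ of $x$, and $q_i : \cY\to\cY_i$ the projections. Let $N_i\in D^b(\cY_i,\Lambda)$ be the direct image of $K_i$ by $(X_i)_{(x_i)}\to\cY_i$. Its stalks are the stalks of $R\Psi_{f_i}K_i$ above $x_i$. Denote by $B_i^\circ\subset \cY_i$ the set of points where the stalk of $N_i$ has infinite-dimensional cohomology, and by $B_i$ its closure. Consider the following condition, and the condition (C$_2$) obtained by exchanging the indices.

\medskip
(C$_1$) \textit{The complex $L_2 := q_2^*N_2\,|\,q_1^{-1}(B_1^\circ)$ vanishes outside a closed subscheme of $q_1^{-1}(B_1)$ which is finite over $B_1$, and $Rq_{1*}L_2$ is lisse on $B_1^\circ$.}

\medskip
Our main result is the following (Theorem \ref{main}).

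\medskip
\textbf{Theorem}. \textit{The map $c$ is an isomorphism if and only if (C$_1$) and (C$_2$) hold at every test point.}

\medskip
Illusie's theorem is the case where all the $B_i$ are empty. The more general coefficients allowed in \cite{Illusie17} reduce to fields (\ref{coefficients}), so the question is settled in the whole setting of his theorem. We do not treat the non-noetherian schemes and non-constructible complexes allowed by Zheng. Here are three consequences.

(a) If $Y_1=Y_2=S$, the criterion reads: $N_2$ is lisse on $B_1^\circ$ and $N_1$ is lisse on $B_2^\circ$ (\ref{diagonal}). This can hold with neither pair $\Psi$-good (\ref{example}).

(b) If $S$ is the spectrum of a field, as in the Thom-Sebastiani situation, $c$ is an isomorphism if and only if both pairs are $\Psi$-good, or one $K_i$ is supported on finitely many closed fibers of $f_i$ (\ref{field}).

(c) A pair over $Y$ is $\Psi$-good as soon as the K\"unneth formula holds for its external square over $Y$, or $R\Psi$ commutes with closed immersions, or $R\Psi$ commutes with the single base change $\mathbf{A}^1_Y\to Y$ (\ref{characterization}).

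The link between $B_i$ and $\Psi$-goodness is Theorem \ref{tubes}: \textit{if the stalk of $N_i$ at one point $t\neq y_i$ is finite-dimensional, then $N_i$ commutes with all base changes over a neighborhood of $t$.} The closest earlier result known to us is Gabber's theorem that local acyclicity implies universal local acyclicity (\cite{LZ}, 6.6). To our knowledge, the idea of passing to the absolute integral closure of the base, and letting Galois automorphisms act on the closed fiber of a modification, goes back to that work.

Our method is to give the cohomology classes of a Milnor fiber supports in a Riemann-Zariski space. We cut these supports by Kummer coverings that split along them, a device familiar from patching (cf. \cite{HH}). Where base change fails, we obtain in this way many nonzero classes with small support, and these obstruct the K\"unneth formula. Besides standard facts, we use Orgogozo's theorem \cite{Orgogozo}, Zariski-Nagata purity, Gabber's finiteness theorem \cite{ILO}, and the formal base change theorem of Fujiwara and Gabber \cite{Fujiwara}.

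Section 1 contains local forms of known results. Supports are introduced in \S 2, and used in \S 3 to describe the locus where base change fails. The criterion is proved in \S 4, and its consequences are drawn in \S 5.

\medskip
\textit{Conventions}: Except in \ref{coefficients}, $\Lambda$ is as above. A complex of vector spaces is \textit{finite} if its total cohomology $H^*$ is finite-dimensional, and \textit{infinite} otherwise. A complex of sheaves is \textit{lisse} if it is bounded, with locally constant constructible cohomology. We write $\Lambda_Z$ for the extension by zero of the constant sheaf on a locally closed subset $Z$, and often omit inverse images from the notation. A point, and a geometric point given by an algebraic closure of its residue field, are denoted by the same letter.

\section{Review and complements on $\Psi$-goodness}

\subsection{}\label{setting}
In \S\S 1--3, $S$ is a strictly local noetherian scheme with closed point $s$, $f : X\to S$ is of finite type, $x$ is a closed point of $X_s$, and $K\in D^b_c(X,\Lambda)$. Let $T\to S$ be a local morphism, with $T$ strictly local. As $k(x)/k(s)$ is radicial, $X\times_ST$ has a unique point above $x$ and the closed point of $T$. Let $\cX_T$ be the strict localization at this point, and $\cX := \cX_S$. If $T\to S$ is an integral morphism, then $\cX_T=\cX\times_ST$.

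We denote by $N_T$ the derived direct image by $\cX_T\to T$, and put $N:=N_S$. This functor has finite cohomological dimension, and $N(K)$ is the restriction of $R\Psi_fK$ to $x\ori_SS\simeq S$ (\cite{Illusie17}, 1.15, (1.12.6)). For $t\in S$ there is a restriction map from the Milnor tube to the Milnor fiber,
\begin{equation}\label{tube-fiber}
N(K)_t = R\Gamma(\cX\times_SS_{(t)},K)\to M_t(K):=R\Gamma(\cX\times_St,K).
\end{equation}

\begin{definition}\label{good}
The complex $K$ is \textit{good over} an open subset $O\subset S$ if, for all $T\to S$ as above, the base change map $N(K)|T\to N_T(K)$ is an isomorphism over $O$. It is \textit{good} if this holds for $O=S$. The \textit{bad locus} $B(K)$ is the complement of the largest open subset over which $K$ is good. We put $B^\circ(K):=B(K)-\{s\}$.
\end{definition}

We will see in \ref{tubes} that this agrees with the notation of the introduction.

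\subsection{}\label{orgogozo}
By Orgogozo's theorem (\cite{Orgogozo}, 2.1, 8.1), in the form (\cite{Illusie17}, 1.6.1), there is a modification $S'\to S$ after which $(f,K)$ is $\Psi$-good and $R\Psi K$ is constructible. Fix one, and let $E$ be its closed fiber. For every geometric point $e$ of $E$, the complex $K$ becomes good after base change to $S'_{(e)}$. Moreover, there is a finite stratification of $S'$, independent of $e$, such that $N_{S'_{(e)}}(K)$ is lisse over each stratum.

\medskip
The next lemma is the argument of Zheng (\cite{Illusie17}, A.3, A.6).

\begin{lemma}\label{projection}
Assume that $K$ is good over $O$.

(1) For $T\to S$ as in \ref{setting} and $L\in D^b(T,\Lambda)$, the map $N_T(K)\otimes L\to N_T(K\otimes L)$ is an isomorphism over $O$. In particular, $K\otimes L$ is good over $O$ for $L\in D^b_c(S,\Lambda)$.

(2) If $(X',x',K')$ is a second triple as in \ref{setting}, the natural map $N(K'\otimes N(K))\to N(K'\boxtimes K)$ is an isomorphism over $O$.
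\end{lemma}

\begin{proof}
Over $O$, the direct image of $K$ by $\cX_T\to T$ commutes with finite base change. Hence (1) follows from (\cite{SGA41/2}, Th. finitude, Appendice, 1.2 (a)). For (2), apply (1) to $T=X'_{(x')}$ and $L=K'$, then take the direct image on $S$.
\end{proof}

\begin{lemma}\label{descent}
Let $O\subset S$ be open and let $L\to N(K)|O$ be a morphism of $D^b(O,\Lambda)$. Suppose that, for every geometric point $e$ of $E$, the induced map from $L$ to $N_{S'_{(e)}}(K)$ is an isomorphism on $S'_{(e)}\times_SO$. Then $K\otimes\Lambda_O$ is good, and $N(K\otimes\Lambda_O)$ is the extension by zero of $L$.
\end{lemma}

\begin{proof}
Replace $K$ by $K\otimes\Lambda_O$ and $L$ by its extension by zero. By \ref{projection} (1), the map $L|T'\to N_{T'}(K)$ is now an isomorphism whenever the local morphism $T'\to S$ factors through $S'$. We must prove the same for an arbitrary $T\to S$.

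Let $T_\bullet$ be the \v{C}ech nerve of $T\times_SS'\to T$, and $V$ a strict localization of $T$. Consider the direct image of $L$ by $V\times_TT_n\to T_n$, and that of $K$ by $\cX_T\times_TV\times_TT_n\to\cX_T\times_TT_n$. Restrict them to the closed fibers over $T$ and $\cX_T$ respectively. These two fibers have the same \'etale topos. At a geometric point $e$ of it, the natural map between the two complexes is
$$
R\Gamma(V\times_T(T_n)_{(e)},L)\to R\Gamma(V\times_T(T_n)_{(e)},N_{(T_n)_{(e)}}(K)),
$$
which is an isomorphism. Proper base change then gives
$$
R\Gamma(V\times_TT_n,L)\iso R\Gamma(\cX_T\times_TV\times_TT_n,K)
$$
for all $n$. By cohomological descent, $R\Gamma(V,L)\iso R\Gamma(\cX_T\times_TV,K)$.
\end{proof}

\begin{proposition}\label{devissage}
Put $B=B(K)$.

(1) The complex $N(K)$ is constructible on $S-B$. For $O\subset S-B$ open, $K\otimes\Lambda_O$ is good, and so is $K\otimes\Lambda_{\{s\}}$. We have $N(K)\otimes\Lambda_Z\iso N(K\otimes\Lambda_Z)$ for $Z=O$, $\{s\}$, $B$ and $B^\circ(K)$.

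(2) The map (\ref{tube-fiber}) is an isomorphism if $t\notin B^\circ(K)$, or if $t$ is a generic point of $B$. In the latter case, $t$ lies in the bad locus of the restriction of $K$ over the closure of $t$.
\end{proposition}

\begin{proof}
(1) Every specialization in $S'$ lifts to some $S'_{(e)}$. So, over $S-B$, the cohomology sheaves of $N(K)|S'$ have finite-dimensional stalks and bijective specialization maps on each stratum. Constructibility follows (\cite{SGA4}, IX 2.13, 2.8). The assertions about $O$ follow from \ref{descent}. Those about $\{s\}$ follow from universal local acyclicity over a field (\cite{Illusie17}, 1.7 (a)). The remaining ones follow by distinguished triangles.

(2) The first case is clear. Let $t$ be a generic point of $B$, $Z$ its closure, and $O$ the complement of the other components of $B$. By (1), $K\otimes\Lambda_{O-Z}$ is good, and its image under $N$ vanishes at $t$. Thus $N(K)_t=N(K\otimes\Lambda_Z)_t=M_t(K)$, and over $O$ the base change maps for $K$ and for $K\otimes\Lambda_Z$ have isomorphic cones.
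\end{proof}

\section{Interlude: supports on the Riemann-Zariski space}

\subsection{}\label{aic}
Assume in this section that $S=\SP A$, where $A$ is a domain with fraction field $F$. Let $\eta=\SP\ov F$ be the spectrum of an algebraic closure of $F$, and $\Gamma=\mathrm{Aut}(\ov F/F)$. Let $R$ be the integral closure of $A$ in $\ov F$. It is a local ring, with maximal ideal $\fm$. Put
$$
M:=M_\eta(K),\qquad H:=H^*(M).
$$
Then $H$ is a discrete $\Gamma$-module. For a prime $\fq$ of $R$, we denote by $I_\fq\subset\Gamma$ its inertia group.

Let $P$ be an integral modification of $S$, for instance $S$ itself, and $\ov P$ its normalization in $\eta$. The local ring of $\ov P$ at a point $e$ is strictly henselian, so it receives a map from the corresponding strict local ring of $P$. We call the image of this map the \textit{branch} of $P$ at $e$. It is a strictly henselian noetherian domain, whose integral closure in $\ov F$ is $\cO_{\ov P,e}$.

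The integral closure of $A$ in a finite extension of $F$ is a Krull domain (\cite{Nagata}, 33.10). Hence, for $\fp\subset R$ of height one, $R_\fp$ is a valuation ring of rank one, and $R$ is the intersection of these rings. The words \textit{zero} and \textit{pole} will refer to such primes. The zeros and poles of an element of $\ov F{}^*$ lie in finitely many orbits of any open subgroup of $\Gamma$.

For $\fp$ of height one, call a closed subgroup $I\subset I_\fp$ \textit{ramified} if the tame character $I_\fp\to\mathbf{Z}_\ell(1)$ is nontrivial on $I$. If $h$ has a zero or a pole at $\fp$, this means that no open subgroup of $I$ fixes all the $\ell$-power roots of $h$. The group $I_\fp$ is ramified, and so is every open subgroup of a ramified group.

\subsection{}\label{supports}
Let $\cZ$ be the space of valuation rings $(V,\fm_V)$ of $\ov F$ dominating $R$. For $w\in\ov F$ put $U_w=\{V\in\cZ \mid w\in V\}$. By an \textit{open} of $\cZ$ we always mean a quasi-compact open subset, that is, a finite union of finite intersections of sets $U_w$.

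A \textit{model} is a reduced irreducible $S$-scheme $P$ that admits an integral $S$-morphism to a proper $S$-scheme, together with a dominant $S$-morphism $\eta\to P$. Taking centers gives a surjection $\cZ\to P_s$. Every open $U$ of $\cZ$ is the inverse image of a quasi-compact open subset of some $P_s$, again denoted $U$. Indeed, if $U$ is built from $w_1,\dots,w_n$, take for $P$ the closure of $(w_1,\dots,w_n)$ in $(\mathbf{P}^1_S)^n$.

Let $C\subset\ov F$ be an $A$-subalgebra such that $\eta\to P$ extends to $\SP C\to P$. Take the direct image of $K$ by $\cX\otimes_AC\to\cX\times_SP$, and restrict it to the fiber above $x$. We view the result as a complex $G_P(C)$ on $P_s$, and put
$$
M(U,C):=R\Gamma(P_s,\Lambda_U\otimes G_P(C)),\qquad M(U):=M(U,\ov F).
$$
A morphism of models is the composite of an integral morphism and a proper one. So, by proper base change, $M(U,C)$ does not depend on $P$, and $M(\cZ,C)=R\Gamma(\cX\otimes_AC,K)$. We say that $z\in H$ is \textit{supported in $U$} if it comes from $H^*M(U)$. The following properties result from the definition.

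\medskip
(a) The complex $M(U,C)$ is covariant in $U$ and $C$. Its cohomology commutes with filtered unions in $C$, and is unchanged under purely inseparable field extensions. Each $\gamma\in\Gamma$ induces an isomorphism $M(U)\iso M(\gamma U)$.

(b) The functor $U\mapsto M(U,C)$ takes disjoint unions to direct sums. Hence locally constant functions $U\to\Lambda$ act on $H^*M(U)$, compatibly with inclusions of opens and with $\Gamma$.

(c) If $1/w\in C$, then $M(U_w,C)\iso M(U_w,C[w])$. Indeed, $\SP C[w]$ is the inverse image of $\mathbf{A}^1_S$ under $w:\SP C\to\mathbf{P}^1_S$.

(d) Given two complexes $K$, $K'$ as in \ref{projection} (2), classes supported in disjoint opens have product zero in $H^*M_\eta(K\boxtimes K')$.

\medskip
Let $\fp\ne\fm$ be of height one. We say that $U$ \textit{avoids} $\fp$ if no $V\in U$ is contained in $R_\fp$. This is the case for $U_w$ if $w$ has a pole at $\fp$. Conversely, if $U$ avoids $\fp$, then
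\begin{equation}\label{avoid}
\text{for each } a\in\fp-\{0\} \text{ there is } b\in R-\fp \text{ with } U\subset U_{b/a}.
\end{equation}
Indeed, for $V\in U$ the ring $V[(R-\fp)^{-1}]$ strictly contains $R_\fp$, so it equals $\ov F$ and contains $1/a$. One concludes by quasi-compactness. We denote by $H_\fp\subset H$ the subspace of classes supported in an open that avoids $\fp$.

\subsection{}\label{kummer}
Here is the basic construction. Let $\fp$ be of height one and $I\subset I_\fp$ a ramified subgroup. Let $h$ have a zero or a pole at $\fp$, let $U$ be an open such that $h\in1+\fm_V$ for all $V\in U$, and let $z\in H^*M(U)$. After replacing $I$ by an open subgroup, we may assume that $I$ fixes $h$, $U$ and $z$. (Finitely many classes $z$, for various complexes, can be treated at once.)

Let $r\geq 1$ be minimal such that $I$ moves the $\ell^r$-th roots of $h$, and let $\alpha$ be one of these roots. There are $\sigma\in I$ and a root of unity $\zeta$ of order $\ell$ with $\sigma\alpha=\zeta\alpha$. For $V\in U$, let $\rho_\alpha(V)\in\mu_{\ell^r}\subset A$ be the root of unity congruent to $\alpha$ modulo $\fm_V$. The fibers $U(\xi)$ of $\rho_\alpha$ form a partition of $U$ into opens, and $\sigma U(\xi)=U(\zeta^{-1}\xi)$. So $z=\sum z_\xi$ with $z_\xi\in H^*M(U(\xi))$, and $\sigma z_\xi=z_{\zeta^{-1}\xi}$. In particular:
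\begin{equation}\label{two pieces}
\text{if $z$ has nonzero image in $H$, so do at least two of the $z_\xi$.}
\end{equation}
Choose a function $\varphi:\mu_{\ell^r}\to\mathbf{F}_\ell$ with $\varphi(1)=0$ and $\varphi(\zeta\xi)=\varphi(\xi)+1$, and put $\lambda_\alpha=\varphi\circ\rho_\alpha$. Then
\begin{equation}\label{log}
(\sigma-1)(\lambda_\alpha z)=z.
\end{equation}

If $\fp\neq\fm$, the construction applies to every open $U$ avoiding $\fp$: take $h=1+\pi b/a$, with $b/a$ as in (\ref{avoid}) and $\pi\in\fm-\fp$.

Let us call a discrete $I$-module $D$ \textit{divisible} if, for every open subgroup $I'\subset I$, each element of $D$ lies in $(\sigma-1)D$ for some $\sigma\in I'$. A divisible module that is killed by a power of the augmentation ideal of some $I'$ is zero. By (\ref{log}), $\varinjlim H^*M(U)$ is divisible when $U$ runs through a filtered $I$-stable family of opens avoiding $\fp$. In particular, $H_\fp$ is divisible.

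\medskip
The next lemma moves supports, and extends classes from the generic point to a Milnor tube.

\begin{lemma}\label{moving}
Let $\fq$ be a prime of $R$ different from $0$ and $\fm$, and $t$ its image in $S$. Let $z\in H$ be supported in $U_w$, where $w\in R_\fq-R$. Then there exist $\sigma\in\Gamma$ and $z',z''\in H$ with
$$
(\sigma-1)z'=(\sigma-1)z''=z,
$$
such that $z'$ is supported in some $U_{w'}$ with $1/w'\in\fq R_\fq$, and $z''$ lies in the image of the specialization map $H^*N(K)_t\to H$ defined by $\fq$.
\end{lemma}

\begin{proof}
We may assume that $U_w\neq\emptyset$ and, replacing $w$ by a power, that $w$ is separable over $F$. By \ref{supports} (a), $z$ comes from a class $z_0\in H^*M(U_w,C_0)$, where $C_0\subset\ov F$ contains $w$ and is finite \'etale Galois over $A[1/a]$, for some nonzero $a\in A$. Replacing $a$ by a multiple, we may assume that $a\in\fq$ and that the irreducible components of $S_{(t)}\otimes_AC_0$ are pairwise disjoint. Let $\Delta\subset\Gamma$ be the open normal subgroup fixing $C_0$. It fixes the image $\tilde z\in H^*M(U_w)$ of $z_0$.

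\textit{Step 1. Choice of $h$.} Let $\fd$ be a pole of $w$. As $\dim A\ge2$, there is $\pi\in A\cap\fm$ outside $\fd$. Choose $n$ such that $aw^n$ has a pole at $\fd$. Then choose $\theta\in C_0\cap R$ such that $v:=a(w^n+\theta)$ has stabilizer exactly $\Delta$; all but finitely many $A$-multiples of an integral primitive element will do. For $m\ge1$ put $h_m=1+\pi^mv$. Then $h_m-1$ lies in $\fq R_\fq$, and in $a\fm_V$ for all $V\in U_w$.

The element $h_m$ has a pole at $\fd$. It also has a zero: otherwise $1/h_m$ would lie in $\fm$, whereas $h_m\in V$ for $V\in U_w$. As $1-\pi^k$ is a unit for $k\ge1$, two distinct $h_m$ have no common zero. So for large $m$, the element $h:=h_m$ has a zero $\fp$ at which the finitely many elements $1-\gamma(v)/v$, for $\gamma\in\Gamma-\Delta$, are all units. Since $\gamma(h)=1+(h-1)\gamma(v)/v$, we get that $\gamma(h)$ is a unit at $\fp$ for every $\gamma\notin\Delta$.

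\textit{Step 2. The class $z'$.} Apply \ref{kummer} to $I=I_\fp\cap\Delta$, $h$, $U_w$ and $\tilde z$, taking the root $\alpha$ congruent to $1$ modulo $\fq R_\fq$. Let $z'\in H$ be the image of $\lambda_\alpha\tilde z$, so that $(\sigma-1)z'=z$. The element
$$
\beta:=1+\alpha+\dots+\alpha^{\ell^r-1}=(h-1)/(\alpha-1)
$$
is a unit of $R_\fq$. If $\lambda_\alpha(V)\ne0$, then $\alpha-1$ is a unit of $V$, so $\beta\in aV$. Thus $z'$ is supported in $U_{w'}$ for $w'=\beta/a$.

Let $\gamma\notin\Delta$. Then $\gamma\alpha$ is an $\ell^r$-th root of a unit at $\fp$ fixed by $\sigma$, hence $\sigma$ fixes $\gamma\alpha$. As $\Delta$ is normal, $\sigma$ also fixes $\gamma U_w$ and $\gamma\tilde z$. So it fixes $\gamma(\lambda_\alpha\tilde z)=\lambda_{\gamma\alpha}\,\gamma\tilde z$. Hence
\begin{equation}\label{conjugates}
(\sigma-1)\gamma z'=0\quad\text{for }\gamma\notin\Delta.
\end{equation}

\textit{Step 3. The class $z''$.} Let $A'\subset R_\fq$ be the branch of $S$ at $\fq$. Choose a finite $A'$-algebra $C\subset R_\fq$ containing $h$, such that $C[1/a]=A'C_0$. As $C$ is strictly henselian, it contains $\alpha$ and $\beta^{\pm1}$. The morphism $p:\SP C\to S_{(t)}$ is finite. It is \'etale where $a\neq0$, because $\SP A'C_0$ is a connected component of $S_{(t)}\otimes_AC_0$.

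Since $w,\alpha,w'\in C[1/a]$, the product $\lambda_\alpha z_0$ defines a class in $H^*M(U_{w'},C[1/a])$. Put $K_a=K\otimes\Lambda_{\{a\neq0\}}$. By \ref{supports} (c), applied to $K_a$ and $w'$, it follows that $z'$ comes from $H^*(\cX\otimes_AC,K_a)$. Apply the trace map $p_*p^*K_a\to K_a$, followed by $K_a\to K$. We obtain a class in $H^*N(K)_t$ whose image in $H$ is $z''=\sum_j\gamma_jz'$. Here $\gamma_1=1,\gamma_2,\dots$ are elements of $\Gamma$ inducing the distinct $A'$-embeddings of $C$ into $\ov F$. For $j>1$ we have $\gamma_j\notin\Delta$. So $(\sigma-1)z''=z$ by (\ref{conjugates}).
\end{proof}

\section{The bad locus}

\subsection{}\label{G}
We keep the notation of \ref{aic}. Take $S'\to S$ as in \ref{orgogozo}, with $S'$ integral. Let $O\subset S$ be a dense open subset over which $S'\to S$ is an isomorphism and all the $N_{S'_{(e)}}(K)$ are lisse. Let $\ov{S'}$ be the normalization of $S'$ in $\eta$, and $\ov E$ its closed fiber. The latter is connected, and integral over $E$. Put $G=G_{\ov{S'}}(\ov F)$, so that $M=R\Gamma(\ov E,G)$.

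For $e\in\ov E$ and $T=\SP\cO_{\ov{S'},e}$ we have $G_e=N_T(K)_\eta$, and $N_T(K)$ is the inverse image of $N_{S'_{(e)}}(K)$. The point $\eta$ specializes in a unique way to each point of $\ov{S'}$. This defines a morphism from the \'etale topos of $\ov E$ to $X_{S'}\ori_{S'}S'$, and by $\Psi$-goodness $G$ is the inverse image of $R\Psi K$ under it. Hence $G$ is constructible.

Let $\fp$ be a prime of $R$ above $O$. View it as a point of $\ov{S'}$, and let $\ov E_\fp$ be the closed fiber of its closure. Replacing $A$, $R$, $S'$ by $A/(\fp\cap A)$, $R/\fp$ and the strict transform, we get data of the same kind, and hence a complex $G^\fp$ on $\ov E_\fp$. On $\ov E_\fp$ there are restriction maps
\begin{equation}\label{zigzag}
G\leftarrow G_{\ov{S'}}(R_\fp)\to G^\fp.
\end{equation}
The stalk at $e$ of the first is the specialization map $N_T(K)_\fp\to N_T(K)_\eta$. That of the second is the stalk at $\fp$ of the base change map for the closure of $\fp$ in $T$. So both are isomorphisms. We get
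$$
R\Gamma(\ov E_\fp,G)\simeq M_\fp:=M_\fp(K),
$$
equivariantly for the stabilizer of $\fp$ in $\Gamma$. The group $I_\fp$ acts trivially on $H^*M_\fp$.

\begin{lemma}\label{divisor}
Let $\fp\neq\fm$ be a prime of height one above $O$. The kernel of $H\to H^*M_\fp$ is contained in $H_\fp$. If a ramified subgroup $I\subset I_\fp$ acts trivially on $H$, then $M\to M_\fp$ is an isomorphism.
\end{lemma}

\begin{proof}
The cohomology of the fiber of $M\to M_\fp$ is $D=\varinjlim H^*M(U)$, where $U$ runs through the quasi-compact open subsets of $\ov E-\ov E_\fp$. These avoid $\fp$, because a valuation ring $V\subset R_\fp$ has its center in $\ov E_\fp$. This gives the first assertion, and shows that $D$ is divisible. If $I$ acts trivially on $H$, the long exact sequence shows that the square of its augmentation ideal kills $D$. So $D=0$.
\end{proof}

\begin{theorem}\label{generic}
With the notation of \ref{aic}, the following conditions are equivalent:

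(i) the generic point of $S$ is not in $B(K)$;

(ii) $M$ is finite;

(iii) there is a nonzero $g\in A$ such that $I_\fp$ acts trivially on $H$ for all $\fp$ of height one not containing $g$.

If they do not hold, then $\dim A\ge2$ and, for every $\fp$ of height one, no open subgroup of $I_\fp$ acts trivially on $H_\fp$. In particular, $H_\fp$ is then infinite-dimensional.
\end{theorem}

\begin{proof}
We have (i) $\Rightarrow$ (ii) by \ref{devissage} (1). If (ii) holds, $\Gamma$ acts on $H$ through a finite quotient, whence (iii). Assume (iii). We may suppose that $A$ is not a field, that $g\in\fm$, and that $O=\{g\neq0\}$.

\textit{Step 1. A chain of primes.} Let $e$ be a closed point of $\ov E$. Let $C$ be the branch of $S'$ at $e$, $d=\dim C$, and $\cO=\cO_{\ov{S'},e}$. Let $\wh C$ be a quotient of the completion of $C$ which is a domain of dimension $d$. Let $\wh R$ be its absolute integral closure. Extend $C\subset\wh C$ to an embedding $\cO\subset\wh R$. Then $\mathrm{Aut}(\wh R/\wh C)$ acts on $H$ through $\Gamma$. Choose a nonzero multiple $\hat g\in \wh C$ of $g$ such that $\wh C[1/\hat g]$ is regular.

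For a prime $\hat\fq$ of $\wh R$ not containing $\hat g$, put $\fq=\hat\fq\cap\cO$. It lies above $O$, so we may identify it with a prime of $R$ having the same local ring. We have
\begin{equation}\label{dim}
\dim\cO/\fq\ge\dim\wh R/\hat\fq,
\end{equation}
and $I_{\hat\fq}$ maps into $I_\fq$. If $\hat\fq$ has height one, then $\fq$ has height $\le1$ by (\ref{dim}), so $I_{\hat\fq}$ acts trivially on $H$. By Zariski-Nagata purity on $\SP\wh C[1/\hat g]$, the same is then true for every $\hat\fq$ not containing $\hat g$.

We construct primes $0=\hat\fp_0\subset\dots\subset\hat\fp_{d-1}$ of $\wh R$, not containing $\hat g$, with $\dim\wh R/\hat\fp_i=d-i$ and with distinct contractions $\fp_i$. Suppose $\hat\fp_i$ given, with $i\le d-2$. In $\wh C/(\hat\fp_i\cap\wh C)$, the minimal primes over $\hat g$ are not maximal. So some element $h$ of the maximal ideal of $C$ lies in none of them. Take for $\hat\fp_{i+1}$ a prime containing $\hat\fp_i$ and lying above a minimal prime over $h$ in this quotient. By (\ref{dim}), $\dim\cO/\fp_i=d-i$ for all $i$. Hence $\fp_{i+1}/\fp_i$ has height one.

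\textit{Step 2. The map $M\to G_e$ is an isomorphism.} We show by induction that $M\iso M_{\fp_i}$. The stabilizer of $\hat\fp_i$ in $I_{\hat\fp_{i+1}}$ acts trivially on $H$, hence on $H^*M_{\fp_i}$. It surjects onto the inertia group of $\hat\fp_{i+1}/\hat\fp_i$, because $\wh C[1/\hat g]$ is normal. Its image in the inertia group of $\fp_{i+1}/\fp_i$ is therefore ramified, as one sees on the $\ell$-power roots of a nonzero element of $\fp_{i+1}/\fp_i$. By \ref{divisor}, applied over $A/(\fp_i\cap A)$, we get $M_{\fp_i}\iso M_{\fp_{i+1}}$.

Put $\fp=\fp_{d-1}$. The domain $C/(\fp\cap C)$ has dimension one, and $g$ is nonzero in it. So it is the strict localization of an $A$-algebra of finite type at an isolated point of the closed fiber, and it is therefore finite over $A$. Thus $\cO/\fp=R/\fp$, whence $\ov E_\fp=\{e\}$ and $M_\fp=G_e$.

\textit{Step 3. Proof of (i).} The closed points of $\ov E$ form a conservative family. So $M\iso G_e$ for all $e\in\ov E$, and in particular $M$ is finite. After shrinking $O$, there are a lisse complex $L$ on $O$ and a map $L\to N(K)|O$ that is an isomorphism at $\eta$. For each geometric point $e$ of $E$, the map from $L$ to $N_{S'_{(e)}}(K)$ is a map of lisse complexes on $S'_{(e)}\times_SO$. At each generic point it is one of the maps $M\to G_{e'}$, so it is an isomorphism. By \ref{descent}, $K$ is good over $O$.

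\textit{Step 4. The last assertions.} Suppose that (iii) fails. Then $\dim A\ge2$, and there is $\fp'$ of height one above $O$ such that $I_{\fp'}$ acts nontrivially on $H$. The map $H\to H^*M_{\fp'}$ is then not injective. By \ref{divisor} and (\ref{avoid}), there is a class $z\ne0$ supported in some $U_w$ with $w\notin R$.

Let $\fp$ be any prime of height one. If $w\notin R_\fp$, then $z\in H_\fp$. If $w\in R_\fp$, then \ref{moving} gives a nonzero $z'\in H_\fp$. Thus $H_\fp$ is a nonzero divisible $I_\fp$-module, and the assertions follow.
\end{proof}

We no longer assume $S$ integral. By \ref{devissage} (2) and \ref{generic}, at each generic point $u$ of $B(K)$ the complex $N(K)_u=M_u(K)$ is infinite, and the closure of $u$ has dimension $\ge2$.

\begin{theorem}\label{tubes}
(1) Let $u$ be a generic point of $B(K)$, $Z$ its closure, $\Omega$ an open neighborhood of $u$ in $S$, and $t\in Z-\{s\}$. There is a morphism $K'\to K$ in $D^b_c(X,\Lambda)$ such that $K'$ vanishes outside $f^{-1}(\Omega\cap Z)$ and the map $H^*N(K')_t\to H^*N(K)_t$ has infinite-dimensional image.

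(2) The set $B^\circ(K)$ is the set of points $t\in S$ such that $N(K)_t$ is infinite.

(3) If $t\in B^\circ(K)$ is not a generic point of $B(K)$, then $H^*N(K)_t\to H^*M_t(K)$ is not injective.
\end{theorem}

\begin{proof}
Assertion (2) follows from (1) and \ref{devissage} (1), since $N(K)_s=K_x$. Assertion (3) follows from (1) by choosing $\Omega$ not containing $t$. Let us prove (1).

\textit{Step 1. If $S$ is integral and $M$ is infinite, then $H^*N(K)_t\to H$ has infinite-dimensional image for every $t\ne s$.} We may assume that $t$ is not the generic point. Let $\fq\subset R$ lie above $t$. Choose $a\in\fm-\fq$, and a zero $\fp$ of $a$. By (\ref{avoid}), every class in $H_\fp$ is supported in some $U_{b/a}$ with $b/a\in R_\fq-R$. By \ref{moving}, $H_\fp$ is contained in the span of the $\Gamma$-translates of the image of $H^*N(K)_t$. If this image were finite-dimensional, so would be the span, as $H$ is discrete. This contradicts \ref{generic}.

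\textit{Step 2. Construction of $K'$.} We use the following fact. Let $P$ be of finite type over a noetherian local scheme, $P_0$ its closed fiber, $j:P-P_0\to P$ the inclusion, and $L\in D^b_c(P-P_0,\Lambda)$. Then $(Rj_*L)|P_0$ is in $D^b_c$. Indeed, by formal base change (\cite{Fujiwara}, 6.6.4) one may complete the base. It is then excellent, and Gabber's finiteness theorem (\cite{ILO}, XIII 1.1.1) applies.

Let $i:f^{-1}(Z)\to X$ be the inclusion. By the fact just recalled, $(Ri^!K)|f^{-1}(u)$ is in $D^b_c$. Spreading out and extending by zero, we get a complex $K'\in D^b_c(X,\Lambda)$ vanishing outside $f^{-1}(\Omega\cap Z)$, and a map $K'\to i_*Ri^!K$ that is an isomorphism over $u$. The cone of $N(K')_u\to N(K)_u$ is $R\Gamma(S_{(u)}-\{u\},N(K))$. It is finite, by the same fact and \ref{devissage} (1). Hence $N(K')_u$ is infinite.

By Step 1, applied to $K'$ over $Z$, the image of $H^*N(K')_t$ in $H^*N(K')_u$ is infinite-dimensional. So is its image in $H^*N(K)_u$, and this last map factors through $H^*N(K)_t$.
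\end{proof}

\begin{corollary}\label{projection2}
For $L\in D^b_c(S,\Lambda)$, the map $N(K)\otimes L\to N(K\otimes L)$ is an isomorphism if and only if the restriction of $L$ to $B^\circ(K)$ is lisse.
\end{corollary}

\begin{proof}
By \ref{projection} (1) and \ref{devissage}, we may assume that $S=B(K)$. The map is an isomorphism at $s$, and on any open subset where $L$ is lisse. This gives sufficiency.

Conversely, assume that it is an isomorphism. Let $t\ne s$, and let $u\to S_{(t)}$ be a geometric point above a generic point of $S$. It suffices to show that $L_t\to L_u$ is an isomorphism, for then so are all specialization maps of $L$ on $S-\{s\}$.

On a connected affine \'etale neighborhood $V$ of $t$ there is a map from the constant complex $L_t$ to $L$ inducing the identity at $t$. Let $L'$ be its cone. The hypothesis gives $R\Gamma(\cX\times_SS_{(t)},K\otimes L')=0$. Embed $V$ as a dense open subscheme of a finite $S$-scheme $T$, which is then strictly local, and extend $L'$ by zero. We have $N_T(K\otimes L')_t=0$. By \ref{tubes} (2) over $T$, the point $t$ is not in the bad locus of $K\otimes L'$, so neither is $u$. Hence $N_T(K\otimes L')_u=M_u(K)\otimes L'_u$ is finite. As $M_u(K)$ is infinite, $L'_u=0$.
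\end{proof}

\section{The criterion for external products}

We first treat generic Milnor fibers. Let us say that a local algebra over a noetherian ring $A$ is \textit{geometric} over $A$ if it is a strict localization of an $A$-algebra of finite type. This property passes to nonzero quotients, and is transitive.

\begin{lemma}\label{horizontal}
Let $C$ be a local domain, and $A_1,A_2\subset C$ noetherian subrings, possibly equal. Assume that $C$ is geometric and transcendental over each $A_i$.

(1) If $\dim C\ge2$ and $g\in C-\{0\}$, there is a prime $\fp\subset C$ of height one with $g\notin\fp$ and $\fp\cap A_1=\fp\cap A_2=0$.

(2) Assume that $A_2$ is strictly henselian of dimension $\ge2$, that $C$ dominates $A_2$, and that the residue extension has transcendence degree one. Then $\dim C\ge2$.
\end{lemma}

\begin{proof}
(1) A group is not the union of two proper subgroups, so the maximal ideal of $C$ contains an element $h$ transcendental over both $A_i$. Choose $\pi$ in the maximal ideal, outside the minimal primes over $h$. For $n\ge1$ let $\fp_n$ be a minimal prime over $\pi-h^n$. These primes have height one. They are distinct, because a prime containing $\pi-h^n$ for two values of $n$ contains $h$ and $\pi$. So a given nonzero element lies in only finitely many $\fp_n$.

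Fix $i$. The ring $C$ is a filtered union of $A_i$-algebras of finite type over which it is flat. By generic flatness, for $n$ large, the contractions of $\fp_n$ to $A_i[h]$ and $A_i[h,\pi]$ have height $\le1$. If $\pi$ is transcendental over $A_i[h]$, the second contraction is the ideal $(\pi-h^n)$, which meets $A_i$ in $0$.

Otherwise $P(h,\pi)=0$ for some nonzero polynomial $P$ over $A_i$. Then $P(h,h^n)\in\fp_n$, and for $n$ large this polynomial in $h$ has the same nonzero coefficients as $P$. If $\fq=\fp_n\cap A_i$ were nonzero, we would have $\fp_n\cap A_i[h]=\fq[h]$, and these coefficients would lie in $\fp_n$. This is impossible for $n$ large.

(2) Let $\fm_2$ be the maximal ideal of $A_2$. Suppose that $\dim C\le1$, so that $C/\fm_2C$ is artinian. Choose $w\in C$ with transcendental residue class. Through $T\mapsto w$, the ring $C$ is finite over the strict henselization $D$ of $A_2[T]$ at $\fm_2[T]$. So $C$ is algebraic over $A_2[w]$, and $w$ is transcendental over $A_2$. As $A_2$ is geometrically unibranch, $D$ is a domain. It is algebraic over $A_2[T]$, so $D\to C$ is injective. Hence $\dim C=\dim D=\dim A_2\ge2$, a contradiction.
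\end{proof}

\subsection{}\label{fibers setting}
Let $A_1,A_2\subset A$ be local inclusions of strictly henselian noetherian domains, with algebraic residue extensions, such that $A$ is geometric over each $A_i$. Let $(X_i,x_i,K_i)$ be a triple over $A_i$ as in \ref{setting}. Let $K$ be the external product over $A$ of the inverse images of the $K_i$. We use the notation of \ref{aic} for $(A,K)$, and the same notation with an index $i$ for $(A_i,K_i)$, taking $\ov F_i\subset\ov F$. The cup product is a $\Gamma$-equivariant map
$$
\mu : M_1\otimes M_2\to M.
$$

\begin{proposition}\label{fibers}
Assume that $\mu$ is an isomorphism, that $M_1$ is infinite, and that $M_2\neq0$. Then $A$ is finite over $A_1$, and $M_2$ is finite.
\end{proposition}

\begin{proof}
We use induction on $\dim A$. Note that $M$ is infinite, so that $\dim A\ge2$.

\textit{Step 1. There is an index $i$ such that $M_i$ is infinite and $F/F_i$ is algebraic.} If not, \ref{horizontal} (1) gives a prime $\fp\subset R$ of height one with $\fp\cap A_i=0$ whenever $M_i$ is infinite. For such $i$ we have $\ov F_i\subset R_\fp$, so $I_\fp$ acts trivially on $\ov F_i$ and on $H_i$. For the other $i$, if any, it acts on $H_i$ through a finite quotient. So an open subgroup of $I_\fp$ acts trivially on $H$, contrary to \ref{generic}.

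\textit{Step 2. For any such $i$, $A$ is finite over $A_i$.} As $A$ is geometric over $A_i$, it suffices to show that $A\subset R_i$. Suppose that $w\in A-R_i$, and let $\fp\subset R_i$ be a pole of $w$. We have $\ov F_i=\ov F$ and $\cZ\subset U_w\subset\cZ_i$.

By \ref{generic}, there is a nonzero class in $H_i$ supported in an open $U\subset\cZ_i$ that avoids $\fp$. We may assume that $U\supset U_w$. Apply \ref{kummer} over $A_i$. The root $\alpha$ belongs to every $V\in\cZ$, hence to the local ring $R$. So $\rho_\alpha$ is constant on $\cZ$. By (\ref{two pieces}), some nonzero class $z\in H_i$ is supported in an open disjoint from $\cZ$. The inverse image of $z$ in the generic Milnor fiber over $A$ is then supported in the empty set, so it is zero. This contradicts the injectivity of $\mu$.

\medskip
If $M_2$ is finite, we are done. It remains to derive a contradiction when both $M_i$ are infinite. By symmetry we may assume $A$ finite over $A_1$. We may then replace $A_1$ by $A$, which does not change $M_1$.

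\textit{Step 3. The case where $F/F_2$ is algebraic.} By Step 2 we may also assume $A_2=A$. Fix $\fp$ of height one. By \ref{generic}, there are nonzero classes in $H_1$ and $H_2$ supported in a common open that avoids $\fp$. Apply \ref{kummer} to both at once. By (\ref{two pieces}), we get nonzero classes in $H_1$ and $H_2$ supported in disjoint opens. Their product is zero, a contradiction.

\textit{Step 4. Slicing.} Assume now that $F/F_2$ is transcendental. Choose $S'$ and $O$ as in \ref{G}, for $K_1$ and $K$ simultaneously, and let $G_1$, $G$ be the corresponding complexes on $\ov E$. Call a prime $\fp\subset R$ \textit{horizontal} if it has height one, lies above $O$, and satisfies $\fp\cap A_2=0$. We claim that, for $\fp$ horizontal, the cup product
$$
\mu_\fp : M_\fp(K_1)\otimes M_2\to M_\fp(K)
$$
is an isomorphism.

The map $\mu$ comes from a map $G_1\otimes M_2\to G$. As $\ov F_2\subset R_\fp$, the product with $M_2$ is defined on all three terms of (\ref{zigzag}). So the map induced on $R\Gamma(\ov E_\fp,-)$ is $\mu_\fp$. Thus $\mu$ and $\mu_\fp$ are part of a morphism of long exact sequences, whose third component is
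$$
\nu:\varinjlim H^*M_1(U)\otimes H_2\to\varinjlim H^*M(U).
$$
Here $U$ runs through the quasi-compact open subsets of $\ov E-\ov E_\fp$. For each $U$ the product map is linear over the locally constant functions on $U$. By (\ref{log}), the kernel and cokernel of $\nu$ are therefore divisible $I_\fp$-modules.

On the other hand, $I_\fp$ acts trivially on the cohomology of the source and target of $\mu_\fp$. Let $J$ be its augmentation ideal. As $\mu$ is injective, $\mathrm{Ker}\,\nu$ lies in the image of the boundary map, so it is killed by $J$. Let $z$ be in the target of $\nu$, and $\sigma\in I_\fp$. As $\mu$ is surjective, $(\sigma-1)z$ has the same image in $H$ as some element of $\mathrm{Im}\,\nu$. Their difference is a boundary, so it is killed by $J$. Hence $J^2$ kills $\mathrm{Coker}\,\nu$. It follows that $\nu$ is bijective, and the claim follows from the five lemma.

\textit{Step 5. End of proof.} Let $\fp$ be horizontal. Apply the induction hypothesis to $\mu_\fp$, with the indices exchanged. It shows that $M_\fp(K_1)$ is finite, and that $A/(\fp\cap A)$ is finite over $A_2$ unless $M_\fp(K_1)=0$. By \ref{generic} and (\ref{zigzag}), the complex $G_1|\ov E_\fp$ is constant, of value $M_\fp(K_1)$.

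Let $e$ be the generic point of an irreducible curve in $\ov E$. As $M_2$ is infinite, $\dim A_2\ge2$. So \ref{horizontal} (2), and then \ref{horizontal} (1), apply to the branch of $S'$ at $e$, viewed over $A_2$. They show that $e\in\ov E_\fp$ for some horizontal $\fp$. Thus the constructible complex $G_1$ is constant on every irreducible curve of $\ov E$. Since it descends to a finite $E$-scheme, it is lisse. As $\ov E$ is connected and $M_1\ne0$, all its stalks are nonzero. Hence $A/(\fp\cap A)$ is finite over $A_2$ for every horizontal $\fp$.

However, $A$ is not finite over $A_2$. So there is a prime $\fq\subset R$ above the closed point of $\SP A_2$ with $\dim R/\fq=1$. Applying \ref{horizontal} to the branch of $\SP A$ at $\fq$, we find a horizontal $\fp\subset\fq$. For this $\fp$, the ring $A/(\fp\cap A)$ is not finite over $A_2$, a contradiction.
\end{proof}

\subsection{}\label{test points}
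We return to the situation of the introduction, where $S$ is any noetherian scheme. \textit{The points $(x,t)$ of $X\ori_YY$ with $x$ a test point form a conservative family.} Indeed, suppose that a section of a sheaf over an object $(U\to V\leftarrow W)$ of the defining site has nonzero germ at $(x,t)$. Specialize $x$ to a closed point $x'$ of its geometric fiber in $U$ over $S$. The germ at $(x',t)$ maps to the germ at $(x,t)$, so it is nonzero.

It follows that \textit{$(f_i,K_i)$ is $\Psi$-good if and only if its bad locus is empty at every test point of $X_i$}. Indeed, this condition gives compatibility with base changes $T\to Y_i$ of finite type, since test points map to test points. The general case follows by a limit argument.

Fix a test point $x$, and let $\cY$, $\cY_i$, $q_i$, $N_i$ be as in the introduction. The residue extensions between the closed points $y$ and $y_i$ are radicial. By \ref{tubes} (2), $B_i=B(K_i)$ and $B_i^\circ=B^\circ(K_i)$. Put $K=K_1\boxtimes K_2$. The restriction of $c$ to $x\ori_YY\simeq\cY$ is the cup product (\cite{Illusie17}, proof of A.3)
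$$
c_x : q_1^*N_1\otimes q_2^*N_2\to N(K).
$$

\begin{theorem}\label{main}
The map $c_x$ is an isomorphism if and only if (C$_1$) and (C$_2$) hold at $x$. Consequently, $c$ is an isomorphism if and only if (C$_1$) and (C$_2$) hold at every test point.
\end{theorem}

\begin{proof}
The second assertion follows from the first by \ref{test points}. From now on we view $K_i$ as a complex on $X_i\times_{Y_i}\cY_i$. For $t\in\cY$ write $t_i=q_i(t)$. Put
$$
\Sigma_1=\{t\in\cY\mid t_1\in B_1^\circ,\ (N_2)_{t_2}\neq0\},
$$
define $\Sigma_2$ symmetrically, and let $\Sigma=\Sigma_1\cup\Sigma_2$. Let $W_i$ be the closure of $\Sigma_i$. By \ref{tubes} (2), $\Sigma_1\cap\Sigma_2=q_1^{-1}(B_1^\circ)\cap q_2^{-1}(B_2^\circ)$. Consider the condition

\medskip
($*$) \textit{$\Sigma_1\cap\Sigma_2=\emptyset$, and $W_i$ is finite over $B_i$ for $i=1,2$.}

\medskip
Conditions (C$_1$) and (C$_2$) imply ($*$), because they force the stalks of $L_2$ to be finite. So it suffices to prove the theorem under ($*$), and to show that ($*$) holds when $c_x$ is an isomorphism.

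\textit{Step 1. Proof of the theorem under ($*$).} Let $Q(K_1,K_2)$ denote the cone of $c_x$, which we regard as an exact functor of each variable. Its stalk at $y$ is always zero. By \ref{projection}, it vanishes when both arguments are good. Put
$$
K_i'=K_i\otimes\Lambda_{\cY_i-B_i},\quad K_i^\circ=K_i\otimes\Lambda_{B_i^\circ},\quad Q_1=Q(K_1^\circ,K_2),\quad Q_2=Q(K_1,K_2^\circ).
$$
The complex $K_i$ is a successive extension of $K_i'$, $K_i^\circ$ and $K_i\otimes\Lambda_{B_i\cap\{y_i\}}$. By \ref{devissage} (1), the first and third are good, and $N(K_i^\circ)=N_i\otimes\Lambda_{B_i^\circ}$. By ($*$), $Q(K_1^\circ,K_2^\circ)=0$.

Let $t\ne y$, so that $t_1\ne y_1$, say. We get a distinguished triangle
$$
Q(K_1',K_2)_t\to Q(K_1,K_2)_t\to(Q_1)_t\to,
$$
and $Q(K_1',K_2)_t\simeq Q(K_1',K_2^\circ)_t\simeq(Q_2)_t$. Thus $Q(K_1,K_2)_t$ is an extension of $(Q_1)_t$ and $(Q_2)_t$.

Let us compute $Q_1$, assuming $B_1\ne\emptyset$. Put $T=q_1^{-1}(B_1)$, and let $L$ be the extension by zero of $L_2$ to $T$. The complex $K_2^\circ$ vanishes over the open subset $q_1^{-1}(B_1^\circ)$ of $T$. So, over this subset, the inverse image of $K_2$ is good, and $N_T(K_2)=L_2$ is constructible. By \ref{projection} (2), $Q_1$ is the cone of
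$$
q_1^*N_1\otimes L\to N_T(K_1\otimes L).
$$
In particular, $Q_1$ vanishes outside $W_1$. Let $p:W_1\to\cY_1$ be the projection, which is finite. Then $p_*Q_1$ is the cone of
$$
N(K_1)\otimes p_*L\to N(K_1\otimes p_*L).
$$
By \ref{projection2}, $Q_1=0$ if and only if (C$_1$) holds. Likewise, $Q_2$ vanishes outside $W_2$, and is zero if and only if (C$_2$) holds.

A point $t\ne y$ of $W_i$ satisfies $t_i\in B_i^\circ$, because $W_i$ is finite over $B_i$. So $W_1\cap W_2\subset\{y\}$, and at each point at most one of $Q_1$, $Q_2$ is nonzero. Hence $Q(K_1,K_2)=0$ if and only if $Q_1=Q_2=0$.

\medskip
In the remaining steps we assume that $c_x$ is an isomorphism, and prove ($*$).

\textit{Step 2. The generic points of $B(K)$ lie in $\Sigma$.} It suffices to show that $M_t(K)$ is finite for $t\notin\Sigma$. By symmetry we may assume $t_2\notin B_2^\circ$. Work over the closure of $t$. By \ref{devissage} (1), the inverse image of $K_2$ is good near $t$, with finite generic Milnor fiber $(N_2)_{t_2}$. By \ref{projection} (2), $M_t(K)=M_t(K_1)\otimes(N_2)_{t_2}$. If $(N_2)_{t_2}\ne0$, then $t_1\notin B_1^\circ$, and $M_t(K_1)$ is finite for the same reason.

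\textit{Step 3. Let $u\in\Sigma$ be maximal, that is, without proper generization in $\Sigma$. If $u\in\Sigma_1$, then the closure of $u$ is finite over $B_1$, and $u_2\notin B_2^\circ$. The same holds with the indices exchanged.}

By Step 2, $u$ is either outside $B(K)$ or a generic point of it. So $N(K)_u=M_u(K)$, and the stalk of $c_x$ at $u$ factors as
$$
(N_1)_{u_1}\otimes(N_2)_{u_2}\to M_{u_1}(K_1)\otimes M_{u_2}(K_2)\stackrel{\mu}{\to}M_u(K).
$$
Both factors on the left are nonzero. Hence each map $(N_i)_{u_i}\to M_{u_i}(K_i)$ is injective on cohomology. By \ref{tubes} (3) and \ref{devissage} (2), it is an isomorphism. So $\mu$ is an isomorphism, and the assertion follows from \ref{fibers}, applied to the closures of $u_1$, $u_2$ and $u$.

\textit{Step 4. $\Sigma_1\cap\Sigma_2=\emptyset$.} Suppose that $t\in\Sigma_1\cap\Sigma_2$. Let $Z_i$ be an irreducible component of $B_i$ containing $t_i$, with generic point $z_i$.

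No point $v\in\cY$ lies above both $z_1$ and $z_2$. Indeed, such a point would have a generization $u$ maximal in $\Sigma$, say with $u\in\Sigma_1$. Then $u_1=z_1$. By Step 3 the closure of $u$ is finite over $Z_1$, so $u=v$. This contradicts $u_2\notin B_2^\circ$.

By compactness of the constructible topology, there are therefore open neighborhoods $\Omega_i$ of $z_i$ with
$$
q_1^{-1}(\Omega_1\cap Z_1)\cap q_2^{-1}(\Omega_2\cap Z_2)=\emptyset.
$$
By \ref{tubes} (1), there are maps $K_i''\to K_i$, with $K_i''$ supported over $\Omega_i\cap Z_i$, and nonzero classes in $H^*(N_i)_{t_i}$ coming from $K_i''$. Since $K_1''\boxtimes K_2''=0$ over $\cY$, the product of these two classes is zero. This contradicts the injectivity of $c_x$ at $t$.

\textit{Step 5. $W_1$ is finite over $B_1$.} Let $t\in\Sigma_1$, and let $u$ be a generization of $t$ that is maximal in $\Sigma$. If $u$ were in $\Sigma_2$, its closure would be finite over $B_2$. As $t\neq y$, we would get $t_2\in B_2^\circ$, contrary to Step 4. So $u\in\Sigma_1$, and its closure is finite over $B_1$. By Step 4 and \ref{devissage} (1), $\Sigma_1$ is constructible, so there are only finitely many such points $u$. The union of their closures is $W_1$. The same argument applies to $W_2$, and this completes the proof.
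\end{proof}

\section{Applications}

When $Y_1=Y_2=S$, the $q_i$ are identities, and \ref{main} takes the following form.

\begin{corollary}\label{diagonal}
Assume $Y_1=Y_2=S$. Then $c$ is an isomorphism if and only if, at every test point, $N_2$ is lisse on $B_1^\circ$ and $N_1$ is lisse on $B_2^\circ$.
\end{corollary}

\begin{example}\label{example}
Let $k$ be algebraically closed and $Y_1=Y_2=S=\mathbf{A}^4_k$. Let $Z_1,Z_2\subset S$ be two planes meeting only at the origin. Let $X_i$ be the blow-up of the origin in $Z_i$, and $K_i=\Lambda$. Neither pair is $\Psi$-good (\cite{Illusie17}, 1.7 (d)). By \ref{characterization} below, neither commutes with finite base change, so (\cite{Illusie17}, A.3) does not apply. But $B_i$ and the support of $N_i$ lie over $Z_i$, so $c$ is an isomorphism. Over any $S$, \ref{diagonal} also applies when $(f_2,K_2)$ is universally locally acyclic and $(f_1,K_1)$ is arbitrary, since $N_2$ is then constant.
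\end{example}

\begin{corollary}\label{field}
Assume that $S$ is the spectrum of a field. Then $c$ is an isomorphism if and only if both pairs $(f_i,K_i)$ are $\Psi$-good, or one of the $K_i$ is supported on finitely many closed fibers of $f_i$.
\end{corollary}

\begin{proof}
Fix a test point with $B_1\neq\emptyset$. If $N_2$ is concentrated at $y_2$, then $L_2$ is a constant complex on $B_1^\circ\times\{y_2\}$ and is zero elsewhere, so (C$_1$) holds. Suppose instead that $(N_2)_{z_2}\ne0$ for some $z_2\neq y_2$. Let $Z_2$ be the closure of $z_2$, and $Z_1$ a component of $B_1$. The scheme $q_1^{-1}(Z_1)\cap q_2^{-1}(Z_2)$ is flat over each $Z_i$, so $L_2$ is nonzero at its generic points. Its dimension is $\dim Z_1+\dim Z_2$, so it is not finite over $Z_1$, and (C$_1$) fails.

Any two test points of $X_1$ and $X_2$ define one of $X$. Hence (C$_1$) holds everywhere if and only if $(f_1,K_1)$ is $\Psi$-good, or $N_2$ is concentrated at $y_2$ for every $x_2$. By the argument of \ref{test points}, the latter condition means that $R\Psi_{f_2}K_2$ vanishes at all points $(x_2,t)$ with $t$ not closed in $Y_2$. Its stalk at $(x_2,f_2(x_2))$ is $(K_2)_{x_2}$. So the condition is equivalent to $K_2$ being supported on finitely many closed fibers. In that case $(f_2,K_2)$ is $\Psi$-good. The corollary follows by symmetry.
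\end{proof}

\begin{corollary}\label{characterization}
Let $f:X\to Y$ be of finite type, with $Y$ noetherian, and let $K\in D^b_c(X,\Lambda)$. The following conditions are equivalent:

(i) $(f,K)$ is $\Psi$-good;

(ii) the K\"unneth map for $K\boxtimes K$ on $X\times_YX$ over $Y$ is an isomorphism;

(iii) $R\Psi_fK$ commutes with the base change $\mathbf{A}^1_Y\to Y$;

(iv) $R\Psi_fK$ commutes with base change by closed immersions;

(v) $(R\Psi_fK)_{(x,t)}$ is finite whenever $x$ is closed in its geometric fiber and the closure of $t$ in $Y_{(f(x))}$ has dimension one.
\end{corollary}

\begin{proof}
Take $S=Y$. Condition (i) implies the others, by \ref{diagonal} and \ref{devissage} (1). Suppose that (i) fails, so that $B^\circ(K)\ne\emptyset$ at some test point. Then $N(K)$ is not lisse on $B^\circ(K)$, so (ii) fails by \ref{diagonal}.

The base change map in (iii) is the K\"unneth map for $X_2=Y_2=\mathbf{A}^1_Y$ and $K_2=\Lambda$ (\cite{Illusie17}, 2.2). Here $N_2=\Lambda$, and $q_1^{-1}(B_1^\circ)$ is not quasi-finite over $B_1$. So (C$_1$) fails, and so does (iii).

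Finally, $B^\circ(K)$ contains a point $t$ whose closure has dimension one. Then $N(K)_t$ is infinite by \ref{tubes}, while $M_t(K)$ is finite by \ref{generic}. So (iv) and (v) fail.
\end{proof}

Thus, in our setting, the weaker hypothesis in Zheng's theorem (\cite{Illusie17}, A.3 (2)) is equivalent to $\Psi$-goodness. So is the weak $\Psi$-goodness of Lu and Zheng (\cite{LZ}, 4.30), which includes compatibility with smooth base change.

\begin{remark}\label{coefficients}
Let $\Lambda$ be a noetherian $\mathbf{Z}/n\mathbf{Z}$-algebra, with $n$ invertible on $S$, and let $K_i\in D_{ctf}(X_i,\Lambda)$, as in (\cite{Illusie17}, 2.3). The functor $R\Psi$ commutes with $-\otimes^L_\Lambda\kappa$ for every residue field $\kappa$ of $\SP\Lambda$ (\cite{Illusie17}, A.8). A complex of $\Lambda$-modules killed by all these functors is zero (\cite{Neeman}, 2.12). Apply this to the stalks of the cone of $c$. We find that \textit{$c$ is an isomorphism if and only if, for every $\kappa$, the complexes $K_i\otimes^L_\Lambda\kappa$ satisfy (C$_1$) and (C$_2$) at every test point.}
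\end{remark}

\end{document}
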